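# First-order symmetry breaking and symmetry restoration in half-trapped, linearly coupled binary Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of two linearly coupled cubic Gross–Pitaevskii equations in which only one component feels a double Pöschl–Teller well. We prove that, if the Rabi coupling $\kappa$ is at most 0.46 times the binding energy, increasing the attraction $|\gamma|$ in the untrapped component drives the populations across a forbidden gap exactly once. For the well used by dos Santos and Cardoso, a linear trapped component and every $0<\kappa\le0.2$, this jump is the only change of spatial symmetry. It lies in $-1.92<\gamma<-1.79$, which corrects their numerical threshold $\gamma=-3.3$ at $\kappa=0.2$. For any double well of this family at weak coupling, the sign of one integral decides the symmetry beyond the jump. As a consequence, adding atoms can break the symmetry, restore it and break it again, although all interactions are cubic and attractive.

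## I. Introduction

An attractive Bose–Einstein condensate (BEC) can be held together by a trap or by its own nonlinearity, as a bright soliton [1]. In a binary BEC with linear (Rabi) coupling, these two mechanisms can act on different components and compete for the same atoms. Such half-trapped systems were studied with a harmonic potential by Hacker and Malomed [2].

Spontaneous symmetry breaking (SSB) is well understood for one component in a double well [3–6]. Strong attraction localizes the ground state in one well, and for widely separated wells the cubic equation has a continuous pitchfork bifurcation [5,6]. Restoration of symmetry at larger norm is known when a repulsive quintic term competes with the attraction [7,8]. A subcritical bifurcation occurs in the free dual-core coupler [9], but it breaks the symmetry between the components rather than a spatial one.

Dos Santos and Cardoso [10] placed a double well on one component of a Rabi-coupled BEC. Using imaginary-time simulations, they found SSB in both components and drew diagrams separating the symmetric (Josephson) phase from the SSB phase. Their later simulations with fractional diffraction [11] also show the norm passing to the untrapped component when its self-focusing is strong. To our knowledge, neither the order nor the location of the ground-state transition in this model has been established analytically.

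Here we prove that the transition driven by the untrapped component is of first order over an explicit range of couplings. We determine the symmetry on both sides of it for the parameters of Ref. [10], and we exhibit a reentrant Josephson phase. Section II sets up the model, Sec. III contains the results and their proofs, and Sec. IV concludes.

## II. Theoretical model

With $T=-\frac12\partial_x^2$ and $H=T+V$, the equations of Ref. [10] are

$$i\partial_tf_1=Hf_1+\alpha|f_1|^2f_1+\kappa f_2,\qquad i\partial_tf_2=Tf_2+\gamma|f_2|^2f_2+\kappa f_1,\tag{1}$$

$$V(x)=-V_0\left[\operatorname{sech}^2(x-x_0)+\operatorname{sech}^2(x+x_0)\right],\tag{2}$$

with total norm $N=N_1+N_2=2$. We assume $\kappa>0$ and $\alpha,\gamma\le0$. Put $f_1=\sqrt N\,u$, $f_2=-\sqrt N\,v$, $a=-N\alpha$ and $b=-N\gamma$. The energy per atom is

$$\mathcal E=\langle u,Hu\rangle+\langle v,Tv\rangle-2\kappa\operatorname{Re}\langle u,v\rangle-\frac a2\int|u|^4-\frac b2\int|v|^4 .$$

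A *ground state* (GS) is a global minimizer $U=(u,v)$ of $\mathcal E$ with $\|u\|^2+\|v\|^2=1$. We write

$$B=-\min\mathcal E,\qquad m=\|u\|^2,\qquad n=\|v\|^2=N_2/N,\qquad I=b\int|v|^4 .$$

Since $V<0$, the binding energy $B$ strictly exceeds its value for $V=0$. By the standard concentration–compactness argument [12], minimizing sequences therefore have subsequences converging in $H^1$. Thus GSs exist, and a sequence of GSs with convergent $b$ has a subsequence converging to a GS.

Up to a common phase, $u$ and $v$ are positive, smooth and exponentially decaying. They satisfy

$$\mathcal LU=\begin{pmatrix}au^3\\ bv^3\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}H+\lambda&-\kappa\\-\kappa&T+\lambda\end{pmatrix},\qquad \lambda=B+\frac a2\int u^4+\frac I2 .\tag{3}$$

By (3), if one component is even then so is the other. SSB therefore always affects both. The even and odd parts obey

$$\mathcal LU_{\rm od}=\big(a(3u_{\rm ev}^2+u_{\rm od}^2)u_{\rm od},\ b(3v_{\rm ev}^2+v_{\rm od}^2)v_{\rm od}\big).\tag{4}$$

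If a GS is even, its second variation gives, for every real odd $W=(W_1,W_2)$,

$$\langle W,\mathcal LW\rangle\ge3\int\left(au^2W_1^2+bv^2W_2^2\right).\tag{5}$$

Two uncoupled problems set the energy scales.

* **The trap.** Let $-\varepsilon_a<0$ be the minimum of $\langle u,Hu\rangle-\frac a2\int u^4$ at unit norm. Its minimizing sequences are also compact.
* **The free soliton.** The sharp Gagliardo–Nirenberg inequality [13] is
$$\Big(\int v^4\Big)^2\le\tfrac23\,n^3\langle v,Tv\rangle.\tag{6}$$
It gives $\langle v,Tv\rangle-I/2\ge-Gn^3$, where $G=b^2/24$, which equals $\gamma^2/6$ for $N=2$. For $n=1$ the minimizers are the translates of $\sqrt{k/2}\operatorname{sech}kx$ with $k=b/2$, and minimizing sequences are compact up to translations [12].

Using one-component trial states for the lower bound, every GS satisfies

$$\max(\varepsilon_a,G)\le B\le\varepsilon_am+Gn^3+2\kappa\sqrt{mn}.\tag{7}$$

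## III. Analytical results

### A. The jump of the populations

We first examine how the atoms are shared between the components. Define the log-concave function

$$h(n)=\sqrt n\,(1-n)^{3/2}(1+2n-n^2),\qquad 0<n<1 .$$

**Theorem 1.** *Fix $V_0,x_0>0$ and $\alpha\le0$. Let $B_0\ge\varepsilon_a$ be the value of $B$ at $\gamma=0$, and assume $\kappa\le0.46B_0$. The roots $n_\mp$ of $h(n)=\kappa/B_0$ satisfy $n_-<1/4$ and $n_+>0.45$. There is a unique $\gamma_*<0$ such that:*

1. *for $\gamma_*<\gamma\le0$, every GS has $n\le n_-$ (trapped type);*
2. *for $\gamma<\gamma_*$, every GS has $n\ge n_+$ (soliton type);*
3. *at $\gamma_*$, GSs of both types coexist and $B(\gamma)$ has a corner.*

*Moreover, $\gamma_*\to-\sqrt{6\varepsilon_a}$ as $\kappa\to0$.*

*Proof.* The second equation in (3) gives $\kappa\langle u,v\rangle=\langle v,Tv\rangle+\lambda n-I$. Here $\lambda\ge B+I/2$. By (6) and $G\le B$, also $\langle v,Tv\rangle\ge I^2/(16Bn^3)$. With $j=I/B$, we obtain

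$$\Phi(n,j):=n-\frac\kappa B\sqrt{n(1-n)}-j\Big(1-\frac n2\Big)+\frac{j^2}{16n^3}\le0 .\tag{8}$$

The minimum of $\Phi$ over $j$ is at $j(n)=4n^3(2-n)$. Evaluating it there gives

$$h(n)\le\kappa/B\le\kappa/B_0 .\tag{9}$$

Since $h(1/4)$ and $h(0.45)$ exceed $0.46$, every GS has one of the two types.

The types are also separated by $I$. Let $j_0=j(1/3)=20/81$. With $\kappa/B$ replaced by $0.46$, the function $\Phi(\cdot,j_0)$ is convex, with value $0.0136\ldots$ and slope $0.0348\ldots$ at $n=1/3$. Its tangent there is positive on $[0,1]$, so $\Phi(n,j_0)>0$ for all $n$. As $j(n)$ is increasing, $\Phi(n,j)\ge\Phi(n,j_0)>0$ on both regions $\{n\ge1/3,\ j\le j_0\}$ and $\{n\le1/3,\ j\ge j_0\}$. Hence trapped GSs have $I<j_0B$, and soliton GSs have $I>j_0B$.

At $b=0$ we have $I=0$, so only the trapped type occurs. For large $b$, (7) excludes $n\le1/4$, so only the soliton type occurs. The sets of $b$ at which each type occurs are closed and cover $[0,\infty)$. They therefore meet at some $b_*$.

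Comparing the energies of GSs at two values of $b$ shows that $\int v^4$ is nondecreasing in $b$. Suppose trapped GSs existed along a sequence $b\downarrow b_*$. Their limit would be a trapped GS at $b_*$ whose $I$ is at least that of a soliton GS at $b_*$, which is impossible. So only the soliton type occurs just above any coexistence point. Likewise, only the trapped type occurs just below it.

Two consecutive coexistence points would then have a third between them, by connectedness. Thus $b_*$ is unique. The two values of $\frac12\int v^4$ at $b_*$ are distinct supporting slopes of the convex function $B(b)$, which gives the corner.

Finally, applying (7) to both types at $b_*$ gives

$$\varepsilon_an_+-\kappa\le G\le\frac{\varepsilon_a+\kappa}{1-n_-^3}.$$

As $\kappa\to0$, we have $n_-\to0$ and $n_+\to1$, so $G\to\varepsilon_a$. ∎

### B. The Josephson–SSB boundary for $V_0=1$, $x_0=2$

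We now take the parameters of Fig. 4(c) of Ref. [10].

**Theorem 2.** *Let $V_0=1$, $x_0=2$, $\alpha=0$ and $0<\kappa\le0.2$. Then Theorem 1 applies, and*

$$-1.92<\gamma_*<-1.79 .$$

*For $\gamma_*<\gamma\le0$, every GS is even and has $N_2/N<0.111$. For $\gamma<\gamma_*$, neither component of any GS is even, and $N_2/N>0.953$. Both kinds of GS coexist at $\gamma_*$.*

In particular, the asymmetry does not tend to zero at the threshold. Reference [10] places the onset of SSB at $\gamma=-3.3$ for $\kappa=0.2$. For the equations and normalization printed there, Theorem 2 shows that no symmetric profile with $\gamma\le-1.92$ is a GS. Relaxation to a local minimum would explain the difference, but we do not prove this.

The proof needs some bounds on the linear problem. Write $\varepsilon=\varepsilon_0$.

**Lemma 1.** *For $V_0=1$, $x_0=2$ and $\kappa\le0.2$:*

* *(a) $\varepsilon\le0.542$, and $H\ge-0.47$ on odd functions;*
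* *(b) $B\ge0.5388+1.4\kappa^2$;*
* *(c) $2|V|\le T+1.37$ as quadratic forms;*
* *(d) $|V|\le0.142+0.364x^2$ and $2|V|-xV'\le3$.*

*Proof.* Let $\chi_\pm=\operatorname{sech}(x\mp2)$, $\psi_\pm=\chi_+\pm\chi_-$ and $w=\chi_+\chi_-$. Then $0<w\le\operatorname{sech}^22<0.0707$, and $H\psi_\pm=(-\frac12\mp w)\psi_\pm$. With $C=\cosh4$ and $S=\sinh4$,

$$\int w=\frac8S=0.29315,\qquad \int\chi_+^2w=\frac{2(CS-4)}{S^3}=0.07294,\qquad \int w^2=\frac{4(4C-S)}{S^3}=0.01613,$$

to five decimals. The mean of $H$ is therefore $-0.53884$ in $\psi_+$ and $-0.46671$ in $\psi_-$. Both variances are below $0.0707^2/4$. The mean of $T$ in $\psi_+$ is below $0.1133$.

(a) We use the Darboux factorization $H+\frac12+w=\frac12A^*A$, with $A=\partial_x-\psi_+'/\psi_+$. Since $\psi_+\propto w\cosh x$,

$$\tfrac12AA^*=T-\operatorname{sech}^2x+\tfrac12+w .$$

This operator has at most one eigenvalue below $1/2$. Hence $H$ has at most two eigenvalues below $-0.0707$. The means above show that there is exactly one of each parity.

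Temple's inequality [14] states that if $E$ is the only spectral point below $\beta$, and a trial state has mean $\rho<\beta$ and variance $\Sigma^2$, then $E\ge\rho-\Sigma^2/(\beta-\rho)$. Applied in each parity sector, it gives $E\ge-0.5416$ and $E\ge-0.4699$, respectively.

(b) Take both components proportional to $\psi_+$. Then $B$ is at least the positive root $y$ of $(y-0.5388)(y+0.1133)=\kappa^2$. This root exceeds $0.5388+1.4\kappa^2$.

(c) Let $\nu(\nu+1)=4$ with $\nu>1$, and set $f=\chi_+^\nu+\chi_-^\nu$. Then

$$(T+2V+\nu^2/2)f=-2(\chi_+^2\chi_-^\nu+\chi_-^2\chi_+^\nu)\ge-2wf .$$

A Schrödinger operator with a positive supersolution is nonnegative, and $\nu^2/2+2w<1.37$.

(d) We have $|V|''=4|V|-6V^2+12w^2<0.728$, $|V(0)|<0.142$ and $V'(0)=0$. This proves the first bound. For the second, take $x\ge0$. The left well contributes at most $0.142$. The right well contributes at most $2$ when $x\ge2$. When $x\le2$, put $\tau=\tanh(2-x)$, so that $x\le2-\tau$. The contribution is then at most $2(1-\tau^2)(1+2\tau-\tau^2)<2.8$. ∎

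*Proof of Theorem 2.* By Lemma 1(b), $\kappa/B\le0.3363$, so Theorem 1 applies. Since $h(0.111)$ and $h(1/2)$ exceed $0.3363$, trapped GSs have $n<0.111$ and soliton GSs have $n>1/2$.

**Step 1: trapped GSs are even.** Put $d=v_{\rm od}$. Odd functions satisfy $\|d\|_\infty^2\le\frac12\|d\|\|d'\|$. Using also $G\le\lambda$,

$$b\int(3v_{\rm ev}^2+d^2)d^2\le\tfrac32bn\|d\|\|d'\|\le\langle d,Td\rangle+27\lambda n^2\|d\|^2 .$$

By (4) and Lemma 1(a), $\|u_{\rm od}\|\le\kappa\|d\|/(\lambda-0.47)$. If $d\ne0$, the second equation in (4) therefore gives

$$\kappa^2\ge(1-27n^2)\,\lambda(\lambda-0.47)\ge0.667\times0.5388\,(0.0688+1.4\kappa^2).$$

This is false for $\kappa\le0.2$. Hence $d=0$.

**Step 2: bounds on soliton GSs.** From (7) and $\varepsilon,G\le B$ we get

$$(1+n)\sqrt{n(1-n)}\le2\kappa/B\le0.6726 .$$

The left side is log-concave and exceeds this bound at $n=0.5$ and $n=0.84$. Thus $n>0.84$, and $r:=\sqrt{m/n}<0.437$.

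Stationarity under dilations gives $2\langle u,Tu\rangle+2\langle v,Tv\rangle=I/2+\int xV'u^2$. Eliminating the kinetic terms and $I$ with (3), we find

$$\lambda=3B-4\kappa\langle u,v\rangle-\int(2|V|-xV')u^2\ \ge\ 3B-\frac{4\kappa r+3r^2}{1+r^2}.\tag{10}$$

The first equation in (3) gives $\lambda\le\varepsilon+\kappa/r$, and Lemma 1(b) gives $B\ge0.482+0.56\kappa$. Hence

$$0.904+1.68\kappa\le\frac\kappa r+\frac{4\kappa r+3r^2}{1+r^2}.$$

As $1/r>1.68$, this inequality remains true when $\kappa$ is raised to $0.2$. Its left side is then $1.24$. Its right side is convex on $(0,0.437]$, and is below $1.216$ at $r=0.22$ and below $1.233$ at $r=0.437$. Therefore $r<0.22$.

The last fraction in (10) is now at most $0.84\kappa+0.139$. Set $k=\sqrt{2\lambda}$. Using Lemma 1(b) once more, and $b^2\le24B\le8(\lambda+0.307)$, we obtain

$$n>0.953,\qquad\lambda>1.43,\qquad b<2.21k,\qquad\eta:=\frac{\kappa^2}{\lambda(\lambda-\varepsilon)}<0.032 .\tag{11}$$

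In particular, $\mathcal L$ is positive definite.

**Step 3: an even soliton GS would have a narrow source.** Suppose a soliton GS is even, and let $F=bv^3$. By (3),

$$\langle xU,\mathcal LxU\rangle=\tfrac12+Y,\qquad Y=b\int x^2v^4 .$$

Taking $W=xU$ in (5) gives $Y\le1/4$. Hardy's inequality, $\langle xv,Txv\rangle\ge n/8$, and completing the square in $\|xu\|$ then give

$$\frac n8+\lambda(1-\eta)\|xv\|^2\le\frac34 .$$

So $\|xv\|^2\le1.31k^{-2}$, and

$$\int x^2F\le\left(Yb\|xv\|^2\right)^{1/2}\le0.86\,k^{-1/2}.$$

The resolvent $R_0=(T+\lambda)^{-1}$ has kernel $e^{-k|x|}/k$, whose $L^2$ norm is $k^{-3/2}$. Since $v=R_0F+\kappa R_0u$ and $\|\kappa R_0u\|\le\eta\|v\|$,

$$\int F\ge(1-\eta)\sqrt n\,k^{3/2}\ge0.94\,k^{3/2}.$$

Define

$$z=\kappa\left[(T+\lambda)^2-\kappa^2\right]^{-1}F=\kappa R_0^2\sum_{p\ge0}(\kappa R_0)^{2p}F .$$

The kernel of $R_0^2$ is proportional to $K=(1+k|x|)e^{-k|x|}$. Hence $z=c\,K*\mu$, with $c>0$ and $\mu$ an even probability measure. Variances add under convolution, so

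$$k^2\operatorname{Var}\mu=k^2\frac{\int x^2F}{\int F}+\frac{4\kappa^2}{\lambda^2-\kappa^2}<0.915+0.08<1 .\tag{12}$$

**Step 4: the source is optimally placed.** Energy minimizers also minimize the action [15]. In our setting this takes one line. For $\|W\|=1$, the inequality $\mathcal E(W)\ge-B$ reads

$$\langle W,\mathcal LW\rangle\ge\frac I2+\frac b2\|W_2\|_4^4\ge b\|v\|_4^2\|W_2\|_4^2 .$$

Let $\mathbf F=(0,F)$, and let $\mathbf F_\xi$ be any translate. Hölder's inequality gives $\langle\mathbf F_\xi,W\rangle^2\le I\langle W,\mathcal LW\rangle$. Therefore

$$\langle\mathbf F_\xi,\mathcal L^{-1}\mathbf F_\xi\rangle\le I=\langle\mathbf F,\mathcal L^{-1}\mathbf F\rangle .$$

For $Q\ge0$, let $\mathcal L_Q$ be $\mathcal L$ with $V$ replaced by $-Q$. Set $\Gamma(Q)=\langle\mathbf F,(\mathcal L_Q^{-1}-\mathcal L_0^{-1})\mathbf F\rangle$, which is increasing in $Q$ as long as $\mathcal L_Q>0$. Taking $\xi=2$ and using $|V(x+2)|\ge\operatorname{sech}^2x$, we get

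$$\Gamma(|V|)\ge\Gamma(\operatorname{sech}^2).\tag{13}$$

**Step 5: the contradiction.** The first component of $\mathcal L_0^{-1}\mathbf F$ is $z$. The resolvent identity, in Birman–Schwinger form, gives

$$\Gamma(Q)=\left\langle\sqrt Q\,z,\big(1-\sqrt Q\,\mathcal R\sqrt Q\big)^{-1}\sqrt Q\,z\right\rangle,\qquad\mathcal R=(T+\lambda-\kappa^2R_0)^{-1}.$$

By (11), $R_0\le\mathcal R\le(T+1.37)^{-1}$. Both sides of (13) are proportional to $c^2$, so we may set $c=1$. Write $\theta=k^{-2}<0.35$.

For an upper bound, Lemma 1(c) gives $\Gamma(|V|)\le2\int|V|z^2$. Since $K$ is log-concave,

$$K(x-y)K(x-y')\le K\big(x-\tfrac{y+y'}2\big)^2 .$$

Also $\int K^2=5/(2k)$ and $\int x^2K^2=7/(2k^3)$. Under $\mu\otimes\mu$, the midpoint $(y+y')/2$ has mean zero and variance below $\theta/2$. Lemma 1(d) therefore yields

$$\Gamma(|V|)\le\frac5k\left(0.142+0.364\times1.9\,\theta\right).\tag{14}$$

For a lower bound, apply $\langle y,M^{-1}y\rangle\ge\langle y,f\rangle^2/\langle f,Mf\rangle$, valid for $M>0$, with $f=g\cosh x$ and $g=e^{-k|x|}$. This gives

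$$\Gamma(\operatorname{sech}^2)\ge\frac{\langle g,z\rangle^2}{\int g^2\cosh^2x-\langle g,R_0g\rangle}.$$

Direct integration shows that the denominator equals

$$\frac1k\left[1+\frac{\theta}{2(1-\theta)}-\frac{3\theta}2\right]\le\frac{1-0.73\,\theta}k .$$

For the numerator, $\langle g,K\rangle=3/(2k)$. In Fourier space, $\hat g\hat K\propto(k^2+p^2)^{-3}$, and the mean of $p^2$ under this weight is $k^2/3$. By (12), $\hat\mu(p)\ge1-p^2/(2k^2)$. Hence $\langle g,z\rangle\ge\frac56\cdot\frac3{2k}=\frac5{4k}$.

Combining these bounds with (13) and (14),

$$5\,(0.142+0.692\,\theta)(1-0.73\,\theta)\ge\frac{25}{16}.$$

The left side is increasing on $[0,0.35]$ and is below $1.44$ at $\theta=0.35$. This contradiction shows that no soliton GS is even.

**Step 6: location of the jump.** For a soliton GS, $m<0.047$, so $n^3\le1-2.85m$. If $G\le0.5388$, then (7) gives

$$B\le0.5388-0.99m+2\kappa\sqrt m\le0.5388+\kappa^2/0.99,$$

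contrary to Lemma 1(b). For a trapped GS, (7) gives

$$(1-0.111^3)B\le\frac\varepsilon2+\sqrt{\frac{\varepsilon^2}4+\kappa^2}<0.608,$$

so $G\le B<0.609$. Both types exist at $\gamma_*$. Hence $0.5388<\gamma_*^2/6<0.609$, which implies the stated interval. ∎

### C. Symmetry of the soliton phase in an arbitrary double well

In other wells the soliton need not choose a side. With $C=\cosh2x_0$,

$$V=-\frac{4V_0(1+C\cosh2x)}{(C+\cosh2x)^2}.$$

For $x>0$, the derivative $V'$ has the sign of $C\cosh2x-C^2+2$. So $V$ is a double well exactly when $C>2$, which we now assume. In that case $V''(0)<0$, and $V'$ changes sign once on $(0,\infty)$, at a point $x_m$. Consequently, for $f>0$ and $q>0$ nondecreasing,

$$\int_0^\infty V'qf\ge q(x_m)\int_0^\infty V'f,\tag{15}$$

with strict inequality if $q$ is strictly increasing.

In this subsection $k=b/2$, $\varphi=\operatorname{sech}kx$ and $R=(H+k^2/2)^{-1}$. Define

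$$D(k)=\int_0^\infty V'\,(R\varphi)\,\big(R(-\varphi')\big)\,dx .$$

**Theorem 3.** *Fix $V_0>0$, $\cosh2x_0>2$, and $a,b$ with $G>\varepsilon_a$. For all sufficiently small $\kappa$, every GS is even if $D(k)>0$, and no GS is even if $D(k)<0$.*

Locating a soliton through an effective potential is a classical idea [16]. The sign of $D$ only describes that potential at the origin. We show that it also decides the global question, using a variation-diminishing property [17].

**Lemma 2.** *Let $f_0,f_1\in L^2$ be continuous, of the same parity and positive on $(0,\infty)$. If $f_1/f_0$ is increasing there, then $Rf_1/Rf_0$ is positive and nondecreasing there.*

*Proof.* Positivity follows from the maximum principle on the half-line, since $H+k^2/2>0$. Suppose the ratio is above $c$ at $x_1$ and below $c$ at $x_2>x_1$. Put $y=R(f_1-cf_0)$. On each nodal interval $J\subset(0,\infty)$ of $y$, integration by parts gives $\int_Jy(f_1-cf_0)>0$. So $f_1/f_0>c$ somewhere in the interval containing $x_1$, and $f_1/f_0<c$ somewhere in the later interval containing $x_2$. This contradicts monotonicity. ∎

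For $\varphi_\xi=\varphi(\cdot-\xi)$ with $\xi>0$, we have

$$(\varphi_\xi)_{\rm ev}=\cosh(k\xi)\,\rho_\xi\,\varphi,\qquad(\varphi_\xi)_{\rm od}=\frac{\sinh k\xi}k\,\rho_\xi\,(-\varphi'),\qquad\rho_\xi=\frac{1+\cosh2kx}{\cosh2kx+\cosh2k\xi}.\tag{16}$$

The factor $\rho_\xi$ is strictly increasing for $x>0$.

*Proof of Theorem 3.* Consider any sequence of GSs with $\kappa\to0$. By (7), $n\to1$ and $v$ is a minimizing sequence for the free problem. After passing to a subsequence, there are shifts $\xi_\kappa$ such that

$$v-A\varphi_{\xi_\kappa}\to0,\qquad u/\kappa-AR\varphi_{\xi_\kappa}\to0\qquad\text{in }H^1,$$

where $A=\sqrt{k/2}$. The second limit follows from (3), because $u\to0$ uniformly and $\lambda\to k^2/2$.

Translating a GS cannot lower its energy, so $\int Vu^2\le\int V(\cdot-y)u^2$ for every $y$. If $|\xi_\kappa|\to\infty$, take $y=\xi_\kappa$ and divide by $\kappa^2$. The left side tends to zero and the right side has a negative limit, which is impossible. We may thus assume $\xi_\kappa\to\xi\ge0$, after reflecting if necessary. Differentiating at $y=0$ gives

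$$\int_0^\infty V'u_{\rm ev}u_{\rm od}=0 .\tag{17}$$

Suppose that $D>0$ and the GSs are not even. There are two cases.

If $\xi>0$, then (17) gives $\int_0^\infty V'\,R(\varphi_\xi)_{\rm ev}\,R(\varphi_\xi)_{\rm od}=0$. By (16), Lemma 2 and (15), this integral is at least a positive multiple of $D$, a contradiction.

If $\xi=0$, let $d=v_{\rm od}/\|v_{\rm od}\|$. By (4), $\|u_{\rm od}\|=O(\kappa)\|v_{\rm od}\|$, and

$$d=(T+\lambda)^{-1}\big[3k^2\varphi^2d+o(1)\big].$$

The operator acting on $d$ on the right is compact. A subsequence of $d$ therefore converges to a nonzero element of the kernel of $T+k^2/2-3k^2\varphi^2$, which is spanned by $\varphi'$. Hence $u_{\rm od}/(\kappa\|v_{\rm od}\|)$ tends to a nonzero multiple of $R\varphi'$. Now (17) gives $D=0$, again a contradiction.

Finally, suppose that $D<0$ and the GSs are even, so that $\xi=0$. Set $R_\kappa=(H+\lambda-3au^2)^{-1}$ and $W=-(\kappa R_\kappa v',v')$. Differentiating (3) in $x$ shows that the left side of (5) minus its right side equals

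$$\kappa\langle R_\kappa(-v'),V'u\rangle=\kappa^2\left[2A^2D+o(1)\right]<0 .$$

This contradicts (5). ∎

### D. Restoration of symmetry by adding atoms

A soliton in component 2 feels the wells only through its image $R\varphi$ in component 1, which is broader than the soliton itself. It may therefore stay centered when a trapped state of the same width would not. We now let the total norm vary.

**Theorem 4.** *Let $\cosh2x_0>2$. For every sufficiently small $V_0>0$, there are $\alpha,\gamma<0$ and norms $N^{(0)}<N^{(1)}<N^{(2)}<N^{(3)}$ with the following property. For all sufficiently small $\kappa$, every GS is even at $N^{(0)}$ and $N^{(2)}$, and no GS is even at $N^{(1)}$ or $N^{(3)}$.*

*Proof.* Write $V=V_0\hat V$. As $V_0\to0$, the ratio $D(k)/V_0$ converges, locally uniformly in $k>0$, to $D_0(k)$, where

$$D_0(k)=\int_0^\infty\hat V'\,(R_0\varphi)\big(R_0(-\varphi')\big),\qquad R_0=(T+k^2/2)^{-1}.$$

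We compare it with

$$D_1(k)=\int_0^\infty\hat V'\,\varphi\,(-\varphi').$$

The explicit kernel of $R_0$ gives

$$R_0\varphi=\frac2k\int_0^\infty e^{-k\xi}(\varphi_\xi)_{\rm ev}\,d\xi,\qquad R_0(-\varphi')=2\int_0^\infty e^{-k\xi}(\varphi_\xi)_{\rm od}\,d\xi .$$

By (16) and the strict form of (15), $D_1(k)=0$ implies $D_0(k)>0$.

For small $k$ we have $D_1>0$, since $\int_0^\infty x\hat V'>0$. For large $k$, rescaling $x$ and using $\hat V''(0)<0$ shows that $D_0$ and $D_1$ are negative. Choose $k_1<k_2$ just above the largest zero of $D_1$, and then $k_3>k_2$ large. This gives

$$D_1(k_1)<0,\qquad D_0(k_2)>0,\qquad D_0(k_3)<0 .$$

Next consider the scalar trapped problem with $a=2\ell$. As $V_0\to0$, its minimizers approach translates of the free soliton. Using that soliton also as a trial state gives

$$\varepsilon_{2\ell}=\frac{\ell^2}6+V_0\,\omega(\ell)+o(V_0),\qquad\omega(\ell)=\max_\xi\ \frac\ell2\int|\hat V|\operatorname{sech}^2\big(\ell(x-\xi)\big)\,dx .$$

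The centers of the minimizers accumulate only at maximizing values of $\xi$. At $\ell=k_1$, the second $\xi$-derivative of the last integral at $\xi=0$ is $-4D_1(k_1)>0$. Thus, for small $V_0$, no scalar minimizer at $\ell=k_1$ is even.

The function $\omega(\ell)/\ell^2$ is strictly decreasing, because $\operatorname{sech}^2\ell y$ decreases with $\ell$. Choose $c$ with

$$\omega(k_2)/k_2^2<c<\omega(k_1)/k_1^2 .$$

Set $\alpha=-1$, $\gamma=-\sqrt{1+6cV_0}$ and $N=2\ell$. Then $a=2\ell$ and $G=\ell^2/6+cV_0\ell^2$. Fix $V_0$ small.

* **At $\ell=k_2$ and $\ell=k_3$.** Here $G>\varepsilon_a$, and $D(b/2)$ is positive and negative, respectively. For small $\kappa$, Theorem 3 gives even GSs at $k_2$ and no even GS at $k_3$.
* **At $\ell=k_1$.** Here $G<\varepsilon_a$. By (7), $n\to0$ as $\kappa\to0$, and $u$ converges along subsequences to a scalar minimizer. So no GS is even for small $\kappa$.
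* **At small $\ell$.** We have $\lambda\ge\varepsilon_0$, and $H+\varepsilon_0$ is strictly positive on odd functions. Hence $\mathcal L\ge\delta-\kappa$ on odd pairs, with $\delta>0$ independent of $\ell$ and $\kappa$. The GSs are uniformly bounded, so (4) gives $\langle U_{\rm od},\mathcal LU_{\rm od}\rangle=O(\ell)\|U_{\rm od}\|^2$. Thus $U_{\rm od}=0$ when $\ell$ and $\kappa$ are small.

Taking $N^{(i)}=2k_i$ for $i=1,2,3$ and $N^{(0)}$ small completes the proof. ∎

## IV. Conclusion

In the half-trapped binary BEC, competition between the well and the soliton of the free component produces a first-order ground-state transition whenever $\kappa\le0.46B_0$. For $V_0=1$, $x_0=2$, $\alpha=0$ and $\kappa\le0.2$, the Josephson and SSB phases meet only at this transition. It lies between $\gamma=-1.92$ and $\gamma=-1.79$, and the share of atoms in the free component jumps there from below 11.1% to above 95.3%.

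In a general double well at weak coupling, the sign of $D(k)$ determines the symmetry of the soliton phase. In shallow wells, this leads to the sequence Josephson, SSB, Josephson, SSB as atoms are added, without any repulsive interaction.

Theorems 1 and 2 hold on explicit ranges of $\kappa$, whereas Theorems 3 and 4 are asymptotic. We have not determined where the first-order line ends as $\kappa$ grows, nor treated the strong-coupling part of the diagrams of Ref. [10].
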